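\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\br}[1]{B^+_{#1}}
\newcommand{\dbr}[1]{B^{+*}_{#1}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Pos}{\operatorname{Pos}}
\newcommand{\lex}{\operatorname{lex}}
\newcommand{\prof}{\mathsf p}
\newcommand{\RR}{\mathcal R}

\title{Limit shapes of uniform braids\\ and uniform dual braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the macroscopic shape of a uniformly random positive braid with $k$ crossings on $n$ strands, when both parameters are large. If $k/n^2\to\infty$, then with high probability the crossings are spread across the strands according to the density $2\sin^2(\pi y)$, simultaneously in \emph{every} positive diagram of the braid. If $k/n^2$ has a finite positive limit, the shape remains random, and the lexicographic normal form converges to a Brownian motion crossing an interval. That the shape does not depend on the diagram is a consequence of a rigidity theorem: the braid relations can move a typical crossing to only a bounded number of positions on average, uniformly in $n$ and $k$. We also find the limit shape of uniform dual positive braids, which is a product of two Bessel functions.
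\end{abstract}

\section{Introduction}

The positive braids on $n$ strands form the monoid
\[
\br n=\left\langle\sigma_1,\dots,\sigma_{n-1}\ \middle|\
\begin{array}{ll}
\sigma_i\sigma_j=\sigma_j\sigma_i&\text{if }|i-j|\ge2\\
\sigma_i\sigma_j\sigma_i=\sigma_j\sigma_i\sigma_j&\text{if }|i-j|=1
\end{array}\right\rangle^+ .
\]
A word in the generators is a braid diagram, in which the letter $\sigma_i$ is a crossing at \emph{position} $i$. Let $\lambda_n(k)$ be the number of braids of length $k$, and let $\mu_{n,k}$ be the uniform distribution on them.

Abbes, Gou\"ezel, Jug\'e and Mairesse~\cite{AGJM} asked for a description of a braid drawn from $\mu_{n,k}$. They gave one for fixed $n$ and $k\to\infty$: the factors of the Garside normal form become a Markov chain. That chain has about $n!$ states, and it does not readily yield a picture of the braid when $n$ is large. We look for such a picture.
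\begin{quotation}
Seen from far away, where are the crossings of a typical positive braid with many strands?
\end{quotation}

To a word $w=\sigma_{i_1}\cdots\sigma_{i_k}$ we attach its \emph{profile}, the probability measure on $[0,1]$ given by
\[
\prof(w)=\frac1k\sum_{t=1}^k\delta_{i_t/n}\,.
\]
It is not clear that the question makes sense, because the profile is not an invariant of the braid. For instance, if $\Delta$ is the half twist, then $\sigma_1^m\Delta=\Delta\sigma_{n-1}^m$, so almost all the crossings of this braid can be carried from one side to the other.

\medskip

Earlier work on $\mu_{n,k}$ is mostly concerned with a fixed number of strands. This is the setting of the limit theorems in~\cite{AGJM,AGJM2}, which were motivated in part by the experiments of Gebhardt and Tawn~\cite{GT}. As $n\to\infty$, Vershik, Nechaev and Bikbov~\cite{VNB} bounded the growth rate of $\br n$. Flores and Gonz\'alez-Meneses~\cite{FGM} then proved that it tends to $3.2336\ldots$, a constant attached to the partial theta function. The lexicographic normal form was analysed by Gebhardt and Gonz\'alez-Meneses~\cite{GGM} in order to sample from $\mu_{n,k}$, and the distribution of its last letter was studied in~\cite{FGM2}. To our knowledge, no limit shape or scaling limit was known.

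Much more is understood if the relations of length three are dropped. One then obtains heaps of dimers~\cite{Viennot}, for which the profile is an invariant. Heaps can be encoded by random walks~\cite{HMS}, and the closely related causal triangulations have a diffusion limit~\cite{SYZ}. These results served as our model.

\medskip

We answer the question above whenever $k$ is at least of order $n^2$, which is the order of the length of $\Delta$. The answer has three parts.
\begin{itemize}
\item \emph{Rigidity} (Theorem~\ref{th:rigid}). The number of positions that a typical crossing occupies, over all the words representing the braid, has bounded mean. Hence all these words have the same profile up to $O(1/n)$.
\item \emph{Brownian limit} (Theorem~\ref{th:window}). If $k/n^2\to\tau\in(0,\infty)$, the sequence of indices in the lexicographic normal form converges to a Brownian motion conditioned to cross $[0,1]$ in time $\tau$. The profile converges to the occupation measure of this path.
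\item \emph{Limit shape} (Theorem~\ref{th:shape}). If $n\to\infty$ and $k/n^2\to\infty$, at any rate, the profile of every representative word converges in probability to
\[
2\sin^2(\pi y)\,dy\,.
\]
\end{itemize}
As a consequence, the same shape is that of a stationary factor of the Markov chain of~\cite{AGJM} (Corollary~\ref{cor:garside}). For the dual braid monoid, crossings are chords of a circle. We show that the chords cutting off a fraction $y$ of the circle appear with a density proportional to $J_1(j_1y)J_1(j_1(1-y))/y(1-y)$, where $j_1$ is the first positive zero of the Bessel function $J_1$ (Theorem~\ref{th:dual}).

Two ideas drive the proofs. First, a crossing that can be brought to position $i$ is witnessed by a divisor of the braid with a single right descent, and such divisors can be counted exactly. Second, the uniform measures of~\cite{AGJM} for different parameters provide exact martingales for the normal form. Since the partial theta function solves the heat equation, these martingales converge to those of a Bessel process.

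\medskip

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:count} counts braids uniformly in $n$ and $k$. Rigidity is proved in Section~\ref{sec:rigid}. In Section~\ref{sec:infinite} we build the uniform measure on infinitely many strands and find its scaling limit, from which the main results are derived in Section~\ref{sec:finite}. Dual braids are treated in Section~\ref{sec:dual}, and Section~\ref{sec:ext} lists what is left open.

\section{Positive braids and their crossings}\label{sec:prelim}

The letters $c$ and $C$ denote positive constants which may change from line to line. Intervals of indices are intervals of integers, and indices that do not correspond to a generator are ignored.

\subsection{Divisibility}

We write $x\le y$ if $x$ is a left divisor of $y$, and $x\le_r y$ if it is a right divisor. An index $i$ is a \emph{left descent} of $x$ if $\sigma_i\le x$, and a \emph{right descent} if $\sigma_i\le_r x$. For a set $S$ of indices, $M_S$ is the submonoid generated by the $\sigma_i$ with $i\in S$, and $\Delta_S$ is the least common multiple of these generators. We use the following classical facts~\cite{Foundations}, together with their mirror images.
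\begin{itemize}
\item[(G1)] The monoid $\br n$ is cancellative, and it is a lattice for both orders. The divisors of $\Delta$, called \emph{simple} braids, correspond to permutations. For every $v$, we have $\Delta\le_r\Delta v$.
\item[(G2)] Every braid factors uniquely as $ux'$, where $u\in M_S$ and $x'$ has no left descent in $S$. The factor $u$ is its greatest left divisor in $M_S$.
\item[(G3)] If $z\in M_S$ and $i$ is at distance at least $2$ from $S$, then $\sigma_i\le zy$ if and only if $\sigma_i\le y$.
\end{itemize}

\subsection{M\"obius polynomials}

The growth series of $M_S$ is $1/H_S(q)$, where
\[
H_S(q)=\sum_{Q\subseteq S}(-1)^{|Q|}q^{|\Delta_Q|}.
\]
We write $H_n$ for $H_{[1,n-1]}$, with $H_0=H_1=1$. Call \emph{blocks} of $S$ its maximal subintervals. Then $H_S$ is the product of the $H_{\ell+1}$, where $\ell$ runs over the sizes of the blocks. By (G2), the braids of $\br n$ with no left descent in $S$ have generating function $H_S/H_n$. The same holds for right descents.

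Bronfman's recursion for $H_n$ (see~\cite[\S3.2]{AGJM} or~\cite{FGM}) can be written
\begin{equation}\label{eq:theta}
\sum_{n\ge0}H_n(q)z^n=\frac1{\Theta(z,q)},\qquad
\Theta(z,q)=\sum_{m\ge0}(-z)^mq^{m(m-1)/2}.
\end{equation}
For each $n\ge2$, the polynomial $H_n$ has a unique root $q_n$ of smallest modulus, which is positive and simple~\cite[\S3.2]{AGJM}. The sequence $(q_n)$ is non-increasing, since $\br n\subseteq\br{n+1}$.

For $0<q<q_n$, let $\nu_q$ be the probability measure on $\br n$ which gives mass $H_n(q)q^{|y|}$ to $y$. It is the uniform measure of parameter $q$ of~\cite{AGJM}. Under $\nu_q$, a given braid $z$ is a left divisor with probability $q^{|z|}$, and there is no left descent in $S$ with probability $H_S(q)$. Neither quantity depends on $n$.

\subsection{Crossings and their positions}

Label the strands by their starting points. The relations preserve the number of crossings between two given strands. As in~\cite{AD}, we may therefore name crossings independently of the word.

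\begin{definition}
A \emph{crossing} of a braid $x$ is a triple $\mathbf c=(s,t,m)$ with $s<t$ and $m\ge1$, such that the strands $s$ and $t$ cross at least $m$ times. In a word for $x$, it denotes their $m$-th crossing. We let $\Pos(\mathbf c)$ be the set of the positions that $\mathbf c$ takes in the various words for $x$.
\end{definition}

A single relation changes the position of a crossing by at most one, so $\Pos(\mathbf c)$ is an interval. Let $d$ be the Wasserstein distance between probability measures on $[0,1]$. If $w$ and $w'$ represent the same braid of length $k$, then
\begin{equation}\label{eq:wass}
d\bigl(\prof(w),\prof(w')\bigr)\le\frac1{nk}\sum_{\mathbf c}|\Pos(\mathbf c)|\,.
\end{equation}

\paragraph{Running example for $n=3$.}
The braid $\sigma_1^m\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2^m$ has $m+2$ crossings, and $\Pos(\mathbf c)=\{1,2\}$ for each of them. The braid $\sigma_1^2\sigma_2^2$ has only one word, and none of its crossings can move.

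\section{Combinatorics of braids with many strands}\label{sec:count}

\subsection{The double zero of the partial theta function}

The next lemma is essentially known; see~\cite{Sokal,FGM} and the references there. We include a proof, based on an identity of Heine which Sokal used in the same way.

\begin{lemma}\label{lem:double}
There exist $q_*\in(0,1)$ and $\xi>1$, with $q_*\xi<1$, such that:
\begin{enumerate}
\item $\xi$ is the only zero of $\Theta(\cdot,q_*)$ in the disc $|z|\le\xi$, it is double, and $A=\xi^2\Theta_{zz}(\xi,q_*)$ is positive;
\item if $|q|\le q_*$ and $q\ne q_*$, then $\Theta(\cdot,q)$ has exactly one zero in this disc, which is simple and lies in the interior.
\end{enumerate}
\end{lemma}

Numerically, $q_*=0.309249\ldots$ and $\xi=2.32037\ldots$, but these values are not used.

\begin{proof}
With the usual notation $(a;q)_j=\prod_{l<j}(1-aq^l)$, Heine's identity~\cite[\S\S2--3]{Sokal} reads
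\[
\Theta(z,q)=(q;q)_\infty(zq;q)_\infty\bigl(F(z,q)-z\bigr),\qquad
F(z,q)=1+\sum_{j\ge1}\frac{q^j}{(q;q)_j(zq;q)_{j-1}}\,.
\]
The power series $F$ has non-negative coefficients. For $|q|<1$ and $|zq|<1$, it converges and the two infinite products are non-zero.

Consider the real pairs with $0<q<1$, $0<z<1/q$ and $F(z,q)\le z$. There are some, with $z=2$ and $q$ small. Since $F\ge\frac1{1-q}+\frac{q^2}{1-zq}$, they all satisfy $z>1$, $q<1/2$ and $1-zq\ge q^3$. By compactness one of them, say $(\xi,q_*)$, has maximal $q$. Maximality gives $F(z,q_*)\ge z$ on $(0,1/q_*)$. Hence $F=\xi$ and $F_z=1$ at $(\xi,q_*)$, and $F_{zz}>0$ there.

If $|z|\le\xi$ and $z\ne\xi$, then $|F_z(z,q_*)|<1$. Integrating along a segment gives $|F(z,q_*)-\xi|<|z-\xi|$, which proves the first point. For $q$ as in the second point we have $|1+q|<1+q_*$. As $F=1+q+\cdots$, it follows that $|F(z,q)|<\xi$ on $|z|=\xi$, and Rouch\'e's theorem concludes.
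\end{proof}

\subsection{Asymptotics of the M\"obius polynomials}

For complex $\zeta$, put
\[
\Phi(\zeta)=\frac{\sin\sqrt\zeta}{\sqrt\zeta}\,,\qquad
\Phi_n(\zeta)=\frac{A\xi^n}{2n}\,H_n\bigl(q_*e^{\zeta/n^2}\bigr).
\]

\begin{lemma}\label{lem:H}
\begin{enumerate}
\item For each $K$, uniformly for $|\zeta|\le K$ and $0\le m\le Kn$,
\begin{equation}\label{eq:H}
\xi^mH_m\bigl(q_*e^{\zeta/n^2}\bigr)=\frac{2m}A\,\Phi(\zeta m^2/n^2)+O(1)\qquad(n\to\infty).
\end{equation}
\item There are $K_0,c>0$ such that, for large $n$, we have $|\Phi_n(\zeta)|\ge c\exp\bigl(c\min(\sqrt{|\zeta|},n)\bigr)$ whenever $|\zeta|\ge K_0$, $\operatorname{Re}\zeta\le2\pi^2$ and $|\operatorname{Im}\zeta|\le\pi n^2$.
\item The ratios $R_m=H_{m-1}/H_m$ are equicontinuous on $[0,q_*]$, and they increase with $m$ to a limit $R_\infty$. Moreover $1\le R_m\le\xi$ on this interval, and for small $\omega>0$,
\[
R_m(q_*)=\xi\bigl(1+O(1/m)\bigr),\qquad R_\infty(q_*e^{-\omega^2})=\xi\bigl(1-\omega+O(\omega^2)\bigr).
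\]
\end{enumerate}
\end{lemma}

\begin{proof}
Set $z=\xi e^u$ and $q=q_*e^s$. Term by term, $\Theta$ satisfies the heat equation $\partial_s\Theta=\frac12(\partial_u^2-\partial_u)\Theta$. At the origin we thus have $\Theta=\partial_u\Theta=0$, $\partial_u^2\Theta=A$ and $\partial_s\Theta=A/2$. By Weierstrass preparation,
\[
\Theta=(u-u_+)(u-u_-)\,U(u,s),\qquad U(0,0)=A/2,\qquad u_\pm=\pm\omega+O(|\omega|^2),
\]
where $\omega=\sqrt{-s}$. By Lemma~\ref{lem:double}, there is $\xi'>\xi$ such that, for small $s$, these two zeros are the only ones in $|z|\le\xi'$. The residue theorem applied to~\eqref{eq:theta} gives
\begin{equation}\label{eq:res}
\xi^mH_m(q)=\frac1{u_+-u_-}\left(\frac{e^{-mu_-}}{U(u_-,s)}-\frac{e^{-mu_+}}{U(u_+,s)}\right)+O\bigl((\xi/\xi')^m\bigr).
\end{equation}
The main term is the average of $(m/U+U_u/U^2)e^{-mu}$ over the segment $[u_-,u_+]$, and this form remains valid at $s=0$. For $s=\zeta/n^2$, the average equals $\frac{2m}A\frac{\sinh m\omega}{m\omega}+O(1)$, which is~\eqref{eq:H}.

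For the second point, fix a small $\varepsilon>0$ and suppose first that $|s|\le\varepsilon$. If $K_0\ge4\pi^2$, the principal square root satisfies $\operatorname{Re}\omega\ge|\omega|/2$. Then $\operatorname{Re}u_-\le-|\omega|/3$ and $\operatorname{Re}u_+\ge0$. For $K_0$ large, \eqref{eq:res} gives $|\Phi_n(\zeta)|\ge c\,e^{n|\omega|/3}/(n|\omega|)$, and $n|\omega|=\sqrt{|\zeta|}$.

The remaining values of $q$ lie, for large $n$, in an arbitrarily small neighbourhood of a compact subset of $\{|q|\le q_*\}\setminus\{q_*\}$. On such a neighbourhood, $\Theta$ has a single zero $z_0(q)$ in $|z|\le\xi$, which is simple and satisfies $|z_0|\le(1-c)\xi$. Hence $H_n=-z_0^{-n-1}/\Theta_z(z_0,q)+O(\xi^{-n})$ and $|\Phi_n|\ge e^{cn}$.

The first two points show that $H_n$ has no zero in $|q|\le q_*$ for large $n$. So $q_m>q_*$ for every $m$. By (G2) and the symmetry $\sigma_i\mapsto\sigma_{m-i}$, the ratio $R_m$ is the generating function of the braids of $\br m$ with no left descent other than $1$. Its coefficients therefore increase with $m$. The two expansions follow from~\eqref{eq:res}, and in particular $R_\infty(q_*)=\xi$. Finally, $0\le R_m(q')-R_m(q)\le R_\infty(q')-R_\infty(q)$ for $q\le q'\le q_*$, and $R_\infty$ is continuous on $[0,q_*]$.
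\end{proof}

\subsection{Counting braids}

By \emph{Bessel process} we mean the process $X$ on $[0,\infty)$ with generator $\partial_y^2+\frac2y\partial_y$. It is the norm of the Brownian motion in $\mathbb R^3$ whose generator is the Laplacian. Started at $0$, it first hits $1$ at a time whose density $g$ is continuous on $\mathbb R$ and positive on $(0,\infty)$. Classically,
\[
\int_0^\infty e^{\zeta\tau}g(\tau)\,d\tau=\frac1{\Phi(\zeta)}\quad(\operatorname{Re}\zeta<\pi^2),\qquad
g(\tau)=2\pi^2\sum_{j\ge1}(-1)^{j-1}j^2e^{-\pi^2j^2\tau}\quad(\tau>0).
\]

\begin{proposition}\label{prop:count}
We have $n^2\log(q_n/q_*)=\pi^2+O(1/n)$. Define $\kappa_n(k)$ by
\[
\lambda_n(k)=\frac{A\xi^n}{2n^3}\,q_n^{-k}\,\kappa_n(k)\,.
\]
Then $\kappa_n(k)-e^{\pi^2k/n^2}g(k/n^2)\to0$ as $n\to\infty$, uniformly in $k\ge0$.
\end{proposition}

\begin{proof}
By~\eqref{eq:H}, $\Phi_n=\Phi+O(1/n)$ on compact sets. Hurwitz's theorem and Lemma~\ref{lem:H} show that, for large $n$, the polynomial $H_n$ has exactly one zero in $|q|\le q_*e^{2\pi^2/n^2}$. It corresponds to $\zeta_n=\pi^2+O(1/n)$, and it must be $q_n$. Cauchy's formula on the boundary of this disc gives
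\[
\kappa_n(k)=-\frac1{\Phi_n'(\zeta_n)}+\frac{e^{-(2\pi^2-\zeta_n)k/n^2}}{2\pi}\int_{-\pi n^2}^{\pi n^2}\frac{e^{-\mathrm ivk/n^2}}{\Phi_n(2\pi^2+\mathrm iv)}\,dv\,.
\]
Laplace inversion gives the same formula for $e^{\pi^2\tau}g(\tau)$, with $\Phi$, $\pi^2$ and $\tau$ in place of $\Phi_n$, $\zeta_n$ and $k/n^2$, and with the integral taken over $\mathbb R$. By the second point of Lemma~\ref{lem:H} and dominated convergence, $1/\Phi_n(2\pi^2+\mathrm iv)$, extended by zero, converges to $1/\Phi(2\pi^2+\mathrm iv)$ in $L^1(dv)$. The result follows.
\end{proof}

In particular, $\kappa_n(k)\le C$ for all $n\ge2$ and $k\ge0$. For each $\varepsilon>0$, we also have $\kappa_n(k)\ge c(\varepsilon)>0$ when $n$ is large and $k\ge\varepsilon n^2$. From now on we fix $\bar q>q_*$ with $\bar q\xi<1$.

\section{Rigidity of uniform braids}\label{sec:rigid}

We begin by counting the ways in which a given factor can occur in a random braid.

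\begin{lemma}\label{lem:attached}
Let $\varepsilon>0$, let $n$ be large, and let $x$ have law $\mu_{n,k}$ with $k\ge\varepsilon n^2$. Fix $1\le a\le b\le n-1$ and $z\in\br n$. The expected number of braids $p$ such that $pz\le x$, and such that all the right descents of $p$ lie in $[a-1,b+1]$, is at most
\[
C(\varepsilon)\,\frac kn\,q_n^{|z|}\,\xi^{b-a}.
\]
\end{lemma}

\begin{proof}
Put $r=q_ne^{-1/k}$. The event $pz\le x$ is empty unless $|pz|\le k$. In that case its probability is
\[
\frac{\lambda_n(k-|pz|)}{\lambda_n(k)}\le Cq_n^{|pz|}\le Cq_n^{|z|}r^{|p|}.
\]
The sum of $r^{|p|}$ over the admissible $p$ is $H_{a-1}(r)H_{n-b-1}(r)/H_n(r)$. By~\eqref{eq:H}, the numerator is at most $Cn^2\xi^{b-a-n}$. By Proposition~\ref{prop:count}, $1/H_n(r)=\sum_l\lambda_n(l)r^l\le C\xi^nn^{-3}k$.
\end{proof}

\begin{theorem}\label{th:rigid}
For every $\varepsilon>0$ there is a constant $C$ such that, for all $n\ge2$ and $k\ge\varepsilon n^2$, a braid of law $\mu_{n,k}$ satisfies
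\[
\EE\Bigl[\frac1k\sum_{\mathbf c}|\Pos(\mathbf c)|\Bigr]\le C\,.
\]
Consequently, the largest distance between the profiles of two of its words has expectation at most $C/n$.
\end{theorem}

\begin{proof}
Since $|\Pos(\mathbf c)|<n$, we may assume that $n$ is large. Fix an index $i$. It suffices to show that the expected number of crossings $\mathbf c$ with $i\in\Pos(\mathbf c)$ is $O(k/n)$. The last assertion then follows from~\eqref{eq:wass}.

\emph{A witness for each crossing.} Suppose that $x=x'\sigma_ix''$, where the displayed letter is the crossing $\mathbf c$. By (G2), write $x'\sigma_i=yv$, where $v$ does not involve $\sigma_i$ and $y$ has no right descent other than $i$. Note that $y$ is not trivial. Write $y=pz$, where $z$ is the greatest common right divisor of $y$ and $\Delta$. We claim that $\mathbf c$ is one of the $|z|$ crossings of $y$ which are not crossings of $p$.

Indeed, $\sigma_i$ is a right divisor of $yv$, and also of $\Delta v$ by (G1). So it is a right divisor of their greatest common right divisor, which is $zv$. Cancelling $\sigma_i$, we get $p\le x'$, so that $\mathbf c$ is not a crossing of $p$. On the other hand, the two strands of $\mathbf c$ occupy the places $i$ and $i+1$ at the end of $yv$. Since $v$ does not involve $\sigma_i$, these strands do not cross in $v$. Hence $\mathbf c$ is a crossing of $y$, as claimed.

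The number of crossings with $i\in\Pos(\mathbf c)$ is therefore at most $\sum|z|$. Here the sum runs over the pairs $(p,z)$ such that $pz\le x$, the braid $z$ is simple and non-trivial, and $i$ is the only right descent of $pz$.

\emph{Counting the witnesses.} The only right descent of $z$ is $i$, so $z$ corresponds to a Grassmannian permutation. Such braids are indexed by the non-empty partitions $\varpi$ that fit in an $i\times(n-i)$ rectangle. If $\varpi$ has $\alpha$ rows and $\beta$ columns, then $|z|=|\varpi|$ and $z\in M_{[i-\alpha+1,\,i+\beta-1]}$. A right descent of $p$ outside $[i-\alpha,i+\beta]$ would be a right descent of $pz$, so there is none. By Lemma~\ref{lem:attached}, the expectation of the sum is at most
\[
C\,\frac kn\sum_{\varpi}|\varpi|\,q_n^{|\varpi|}\,\xi^{\alpha+\beta}
\le C\,\frac kn\sum_{\varpi}\bar q^{\,|\varpi|}\xi^{\alpha+\beta}.
\]
A partition is determined by $\alpha$, $\beta$ and the partition left after removing its first row and its first column. The last sum is thus at most
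\[
\frac1{(\bar q;\bar q)_\infty}\sum_{\alpha,\beta\ge1}\bar q^{\,\alpha+\beta-1}\xi^{\alpha+\beta},
\]
which is finite because $\bar q\xi<1$.
\end{proof}

\section{The uniform measure on infinitely many strands}\label{sec:infinite}

\subsection{The lexicographic normal form}

Let $\lex(x)$ be the lexicographically smallest word for $x$, with $\sigma_1<\sigma_2<\cdots$. It is obtained by repeatedly removing the generator that corresponds to the smallest left descent. Such words are called \emph{normal}, and their factors are normal.

A \emph{run} is a word $D_{a,b}=\sigma_a\sigma_{a-1}\cdots\sigma_b$ with $a\ge b$. Let $w$ be a normal word with last letter $\sigma_i$. Let $S^+(w)$ be the set of the indices $a$ such that $w$ ends with $\sigma_a\sigma_{a-1}v$, where $v$ is a possibly empty word whose indices are at most $a-2$. These indices are larger than $i$. Put
\[
S(w)=[1,i-2]\cup S^+(w)\,.
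\]
In the suffix $\sigma_a\sigma_{a-1}v$, the first two letters are the last occurrences of $\sigma_a$ and $\sigma_{a-1}$ in $w$. It follows that
\begin{equation}\label{eq:block}
[a,b]\subseteq S^+(w)\iff w\text{ ends with }D_{b,a-1}\,v,\text{ where all indices in $v$ are at most }a-2.
\end{equation}
We denote by $\ell(w)$ the size of the largest block of $S^+(w)$, and by $M(w)$ the largest index in $w$. For the empty word, $S(w)$ is empty and $i=\ell(w)=M(w)=0$.

The following lemma is a variant of the description of forbidden prefixes in~\cite{GGM}.

\begin{lemma}\label{lem:forbidden}
For each normal word $w$ with last letter $\sigma_i$, there is a finite set $\RR(w)\subseteq M_{[1,M(w)]}$ with the following properties.
\begin{enumerate}
\item The word $w\lex(y)$ is normal if and only if $y$ has no left descent in $S(w)$ and no left divisor in $\RR(w)$.
\item The set $\RR(w)$ consists of $\sigma_{i-1}\sigma_i$ (if $i\ge2$) and of some runs $D_{a,b}$, each of which satisfies $a=i-1$ or $b\le i<a$.
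\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction, with $\RR$ empty for the empty word. Suppose that $w\sigma_j$ is normal, so that $j\ge i-1$. The word $w\sigma_j\lex(y)$ is normal if and only if two conditions hold.

The first is that $\sigma_jy$ has no left descent smaller than $j$. This means that $y$ has no left descent in $[1,j-2]$ and that $\sigma_{j-1}\sigma_j\not\le y$.

The second is that $z\not\le\sigma_jy$ for each $z$ in $\RR(w)\cup\{\sigma_a:a\in S(w)\}$. If $z$ begins with a letter smaller than $\sigma_j$, this is implied by the first condition. The case $z=\sigma_j$ does not occur, because $w\sigma_j$ is normal. In all other cases, $z\le\sigma_jy$ is equivalent to $z'\le y$, where $\sigma_jz'=\sigma_j\vee z$ is given by the following table.
\[
\begin{array}{l|l|l}
z&\text{case}&z'\\\hline
\sigma_{i-1}\sigma_i&j=i-1&\sigma_i\\
\sigma_a&a\ge j+2&\sigma_a\\
\sigma_a&a=j+1&D_{j+1,j}\\
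D_{a,b}&a=j>b&D_{j-1,b}\\
D_{a,b}&a>j\ge b&D_{a,b}\\
D_{a,b}&a>j=b-1&D_{a,j}
\end{array}
\]
The fifth line comes from $\sigma_jD_{a,b}=D_{a,b}\sigma_{j+1}$, and the sixth from $\sigma_jD_{a,j}=D_{a,b}\sigma_j\sigma_{j+1}$ together with (G3). The table is complete, since the runs in $\RR(w)$ satisfy $b\le i\le j+1$. Its first two lines produce exactly the elements of $S^+(w\sigma_j)$, and the other lines produce runs of the required form.
\end{proof}

Let $\psi_w(q)$ be the $\nu_q$-probability that $w\lex(y)$ is normal. By the lemma and inclusion--exclusion, it is a polynomial in $q$ which does not depend on $n$, as long as $n>M(w)$.

\paragraph{Running example for $n=3$.}
For $w=\sigma_2\sigma_1$ we have $S(w)=\{2\}$, $\RR(w)=\emptyset$ and $\psi_w=1-q$. For $w=\sigma_2\sigma_1\sigma_1$ we have $S(w)=\emptyset$, $\RR(w)=\{\sigma_2\sigma_1\}$ and $\psi_w=1-q^2$.

\medskip

The next lemma says that the set $\RR(w)$ has only a local effect.

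\begin{lemma}\label{lem:local}
The functions $\psi_w/H_{S(w)}$, indexed by all normal words, are equicontinuous on $(0,q_*]$ and bounded below by a positive constant.
\end{lemma}

\begin{proof}
We may assume that $w$ has a last letter $\sigma_i$. Let $S$ be any finite set with $i\notin S$, and suppose that $i\in[a-1,b+1]$. Remove from $S$ its elements in $[a-1,b+1]$, in order of increasing distance from $i$. Each one is an endpoint of its block at the time it is removed. Hence $H_{S\setminus[a-1,b+1]}/H_S$ is a product of at most $b-a+3$ of the ratios $R_m$, and is at most $\xi^{b-a+3}$. By (G3), for $z\in M_{[a,b]}$ and $q\le q_*$,
\begin{equation}\label{eq:tail}
\nu_q\bigl(z\le y,\ y\text{ has no left descent in }S\bigr)=O\bigl(q^{|z|}H_{S\setminus[a-1,b+1]}\bigr)\le q^{|z|}\xi^{b-a+3}H_S\,,
\end{equation}
where the implied constant is $1$: the braid $z^{-1}y$ has no left descent in $S\setminus[a-1,b+1]$.

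Now let $S=S(w)$, which does not contain $i$, and let $K$ be a large integer.

\emph{Lower bound.} Put $S'=S\cup\{i-1\}\cup[i+1,i+K]$. Suppose that $y$ has no left descent in $S'$ but has a left divisor in $\RR(w)$. Then $D_{a,i}\le y$ for some $a>i+K$. By~\eqref{eq:tail} applied to $S'$, and since $q_*\xi<1$, this has probability at most $H_{S'}/2$ if $K$ is large enough. So $\psi_w\ge H_{S'}/2$. Moreover,
\[
H_S\le H_{S'\setminus[i-1,i+K]}\le\xi^{K+2}H_{S'}\,.
\]

\emph{Equicontinuity.} The set $\RR(w)$ contains at most $l+1$ runs of each length $l$. By~\eqref{eq:tail}, discarding those of length greater than $K$ changes $\psi_w/H_S$ by at most $C\sum_{l>K}(l+1)(q_*\xi)^l$. So we may suppose that $\RR(w)\subseteq M_W$, where $W=[i-K,i+K]$ and $K$ is fixed. Then
\[
\psi_w=\sum_{Z\subseteq\RR(w)}\ \sum_{Q\subseteq S}(-1)^{|Z|+|Q|}\,q^{|\bigvee Z\,\vee\,\Delta_Q|}.
\]
Group the terms according to the largest interval $[a,b]$ with $W\subseteq[a,b]\subseteq W\cup Q$, and sum over $Q\setminus[a,b]$. This expresses $\psi_w/H_S$ as a sum of terms
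\[
\pm\,q^{e}\,H_{S\setminus[a-1,b+1]}/H_S\,,
\]
and the number of terms for each interval $[a,b]$ is bounded in terms of $K$. If $[a,b]\setminus W$ has $l$ elements, then $e\ge|\Delta_{[a,b]\setminus W}|\ge l^2/8$, and the term is at most $q_*^{l^2/8}\xi^{2K+3+l}$. The sum therefore converges uniformly in $w$ and $q$. For each $l$, its terms are equicontinuous by Lemma~\ref{lem:H}.
\end{proof}

\subsection{Definition of the measure}

Let $0<q\le q_*$. Under $\nu_q$, the word $\lex(y)$ begins with $w$ with probability $q^{|w|}\psi_w(q)$, and is equal to $w$ with probability $q^{|w|}H_n(q)$. For $n>M(w)$, we thus have
\begin{equation}\label{eq:consistent}
\psi_w(q)=H_n(q)+q\sum_{j<n,\ w\sigma_j\text{ normal}}\psi_{w\sigma_j}(q)\,.
\end{equation}
As $H_n(q)\to0$ when $n\to\infty$, Kolmogorov's theorem justifies the following definition.

\begin{definition}
For $0<q\le q_*$, let $\PP_q$ be the law of the infinite word $\sigma_{I_1}\sigma_{I_2}\cdots$ which begins with each normal word $w$ with probability $q^{|w|}\psi_w(q)$. We call $\PP=\PP_{q_*}$ the \emph{uniform measure on infinitely many strands}.
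\end{definition}

Let $W_t$ be the prefix of length $t$, and put $I_0=0$. Let $T_n$ be the number of letters that precede the first index at least $n$. By~\eqref{eq:consistent}, $W_{T_n}$ is the normal word of a braid of $\br n$ with law $\nu_q$. We record three consequences.
\begin{itemize}
\item[(P1)] Under $\PP(\cdot\mid T_n=k)$, the word $W_k$ is the normal word of a braid of law $\mu_{n,k}$.
\item[(P2)] For $m<n$, the letters numbered $T_m+1,\dots,T_n$ are independent of $W_{T_m}$, and are distributed as $W_{T_n}$ under $\PP(\cdot\mid T_m=0)$. Indeed, for the factorisation (G2) with $S=[1,m-1]$, we have $\lex(ux')=\lex(u)\lex(x')$.
\item[(P3)] The probability $p_n(k)=\PP(T_n=k)$ equals $\Phi_n(0)\,n^{-2}(q_*/q_n)^k\kappa_n(k)$. Hence $n^2p_n(k)-g(k/n^2)\to0$ uniformly in $k$, and $\EE T_n\le Cn^2$.
\end{itemize}

\subsection{Convergence to the Bessel process}

\begin{theorem}\label{th:bessel}
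Let $(w_n)$ be normal words, possibly empty, with $M(w_n)=O(n)$ and $\ell(w_n)=o(n)$. Suppose that the last index $i_n$ of $w_n$ satisfies $i_n/n\to y$. Conditionally on the prefix $w_n$ under $\PP$, the process
\[
Y_n(t)=\frac1n\,I_{|w_n|+\lfloor n^2t\rfloor}
\]
converges in distribution, uniformly on compact time intervals, to the Bessel process started at $y$.
\end{theorem}

\begin{proof}
Probabilities are conditional on the prefix $w_n$, except where $T_m$ appears.

\emph{A family of martingales.} Fix $\alpha>0$, and put $q=q_*e^{-\alpha^2/n^2}$ and $h_\alpha(w)=\psi_w(q)/\psi_w(q_*)$. The process $e^{-\alpha^2t/n^2}h_\alpha(W_t)$ is the density of $\PP_q$ with respect to $\PP$ on the first $t$ letters. It is therefore a martingale. Put
\[
\rho_m=\frac{H_m(q)}{H_m(q_*)}=\prod_{l=1}^m\frac{R_l(q_*)}{R_l(q)}\,.
\]
By Lemma~\ref{lem:local}, uniformly over the normal words $w$ with last index $i\ge1$,
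\begin{equation}\label{eq:h}
h_\alpha(w)=\bigl(1+o(1)\bigr)\,\rho_{i-1}\prod_{B}\rho_{|B|+1}\,,
\end{equation}
where $B$ runs over the blocks of $S^+(w)$. The subscripts in~\eqref{eq:h} add up to at most $M(w)$.

We use the third point of Lemma~\ref{lem:H}, with $n$ large. Each factor of $\rho_m$ lies between $1$ and $1+\xi-R_\infty(q)\le e^{2\xi\alpha/n}$. Each factor with $l\ge Cn/\alpha$ is at least $e^{\alpha/4n}$. Hence
\begin{equation}\label{eq:hbounds}
c\,e^{\alpha i/4n}\le h_\alpha(w)\le2e^{2\xi\alpha M(w)/n}.
\end{equation}
Also $1/\rho_m=\EE e^{-\alpha^2T_m/n^2}$, so Jensen's inequality and (P3) give $\log\rho_m\le C\alpha^2m^2/n^2$. The product over $B$ in~\eqref{eq:h} thus tends to $1$ if $M(w)=O(n)$ and $\ell(w)=o(n)$. If moreover $i/n\to y'$, then
\begin{equation}\label{eq:hlimit}
h_\alpha(w)\longrightarrow\Phi(-\alpha^2y'^2)=\frac{\sinh\alpha y'}{\alpha y'}\,.
\end{equation}
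This follows from~\eqref{eq:H} if $y'>0$, and from the bound on $\log\rho_m$ if $y'=0$.

\emph{The hypotheses persist.} Fix a time horizon $t_0$. Doob's inequality and~\eqref{eq:hbounds} show that, for every $\alpha$ and all large $n$,
\[
\PP\Bigl(\max_{t\le t_0}Y_n(t)\ge u\Bigr)\le C(\alpha,t_0)\,e^{-\alpha u/4}\qquad(u>0).
\]
So $M/n$ remains tight up to time $t_0$. Using this estimate with $20\xi\alpha$ in place of $\alpha$, we also see that the values of $h_\alpha$ up to time $t_0$ are bounded in $L^2$.

Put $L=\lceil\sqrt n\rceil$. Given any prefix with last index $i$, the next $L$ letters form the run $D_{i-1,i-L}$ with probability at most $C(q_*\xi)^L$. This follows from~\eqref{eq:tail} and Lemma~\ref{lem:local}. With probability tending to one, this never happens during $t_0n^2$ steps. By~\eqref{eq:block}, $\ell$ then stays below $\ell(w_n)+L=o(n)$.

\emph{Identification of the limit.} Let $t_n\to t\ge0$, and let $Z$ be a subsequential limit in distribution of $Y_n(t_n)$. The martingale property, \eqref{eq:hlimit} and uniform integrability give
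\[
\EE\,\frac{\sinh\alpha Z}{\alpha Z}=e^{\alpha^2t}\,\frac{\sinh\alpha y}{\alpha y}\qquad\text{for all }\alpha>0.
\]
This identity determines the even moments of $Z$. It therefore determines the law of $Z$, which is non-negative and has exponential moments. The value $X(t)$ of the Bessel process started at $y$ satisfies the same identity. So $Y_n(t_n)$ converges in distribution to $X(t)$.

This holds for every sequence $(w_n)$ satisfying the hypotheses, and these persist. Successive conditioning thus gives the convergence of finite-dimensional distributions. The case $t=0$, applied at bounded stopping times, is Aldous's tightness criterion~\cite[\S16]{Billingsley}. Since the limit is continuous, the convergence is locally uniform.
\end{proof}

\section{Applications to finite uniform distributions}\label{sec:finite}

\subsection{The Brownian regime}

Let $X^\tau$ be the Bessel process started at $0$ and conditioned to first hit $1$ at time $\tau$. It is a Brownian motion conditioned to go from $0$ to $1$ in time $\tau$ while staying in between.

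The conditional law has a version which is continuous in $\tau$, and which can be described as follows. For $0<\varepsilon<1$, let $X'$ be the part of the unconditioned path between the first visits to $\varepsilon$ and to $1$, and let $\theta$ be its duration. It is independent of the earlier part, whose duration has density $\varepsilon^{-2}g(\cdot/\varepsilon^2)$. So the corresponding part of $X^\tau$ has the law of $X'$ weighted by
\begin{equation}\label{eq:weight}
\varepsilon^{-2}g\bigl((\tau-\theta)/\varepsilon^2\bigr)/g(\tau)\,.
\end{equation}

\begin{theorem}\label{th:window}
Let $n\to\infty$ and $k/n^2\to\tau\in(0,\infty)$. Let $x$ have law $\mu_{n,k}$, and write $\lex(x)=\sigma_{i_1}\cdots\sigma_{i_k}$. Then
\[
\Bigl(\frac1n\,i_{\lceil kt\rceil}\Bigr)_{0<t\le1}\longrightarrow\bigl(X^\tau(\tau t)\bigr)_{0<t\le1}
\]
in distribution, for the uniform norm. For any choice of a word $w$ representing $x$, the profile $\prof(w)$ converges in distribution to $\int_0^1\delta_{X^\tau(\tau t)}\,dt$.
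\end{theorem}

\begin{proof}
By (P1), we may work under $\PP(\cdot\mid T_n=k)$. Put $m=\lfloor\varepsilon n\rfloor$. By (P2), the part of the word between $T_m$ and $T_n$ has its law under $\PP$, weighted by $p_m(k-(T_n-T_m))/p_n(k)$. By (P3), this weight is uniformly close to the bounded continuous function~\eqref{eq:weight}, evaluated at $\theta=(T_n-T_m)/n^2$.

Under $\PP$, this part of the word converges after rescaling to $X'$, jointly with its duration. This follows from Theorem~\ref{th:bessel} for the empty word, since the Bessel process exceeds a level immediately after hitting it.

Now replace each path by the constant $\varepsilon$ until it first reaches the level $\varepsilon$. We have shown that the modified paths converge. The modification moves every path by at most $\varepsilon$, and $\varepsilon$ is arbitrary, which proves the first assertion. The second follows from the first and Theorem~\ref{th:rigid}.
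\end{proof}

\subsection{The limit shape}

\begin{theorem}\label{th:shape}
Let $n\to\infty$ and $k/n^2\to\infty$, and let $x$ have law $\mu_{n,k}$. Then, in probability,
\[
\max_{w}\ d\bigl(\prof(w),\,2\sin^2(\pi y)\,dy\bigr)\longrightarrow0\,,
\]
where the maximum is taken over all the words representing $x$.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:rigid}, it is enough to treat $w=\lex(x)$, which we realise as in (P1). Put $L=\lceil\sqrt n\rceil$, and call a time $t\le k$ \emph{wild} if $\ell(W_t)\ge L$.

\emph{Step 1: under $\mu_{n,k}$, the expected number of wild times is $o(k/n^2)$.} If $t$ is wild, then by~\eqref{eq:block} the word $W_t$ ends with a run of $L+1$ letters, followed by letters of index less than $n-L$. So either such a run ends at one of the times $t-n^4,\dots,t$, or the last $n^4$ letters of $W_t$ have index less than $n-L$.

Consider an occurrence of the run $z=D_{a+L,a}$. Factor the prefix that precedes it as $pv$, where $v$ involves only indices outside $[a-1,a+L+1]$, and all the right descents of $p$ lie in this interval. Then $pz\le x$. Two distinct occurrences of $z$ give distinct braids $p$. Indeed, they do not overlap, so a common $p$ would give $vz\le v'$, although $v'$ does not involve the letters of $z$. By Lemma~\ref{lem:attached}, summed over $a$, the expected number of runs of $L+1$ letters is at most $Ck(\bar q\xi)^L$.

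For a given $t\ge n^4$, the second alternative has probability at most
\[
\frac{\lambda_n(t-n^4)\,\lambda_{n-L}(n^4)\,\lambda_n(k-t)}{\lambda_n(k)}
\le C\xi^{2n}\Bigl(\frac{q_n}{q_{n-L}}\Bigr)^{n^4}\le C\xi^{2n}e^{-nL},
\]
by Proposition~\ref{prop:count}. The expected number of wild times is thus at most $Ck\bigl(n^4(\bar q\xi)^L+\xi^{2n}e^{-nL}\bigr)$, which is $o(k/n^2)$.

\emph{Step 2: an estimate for one segment.} Let $V$ be continuous on $[0,1]$, with $|V|\le\pi^2/2$. Let $\Lambda=\Lambda(V)\ge-3\pi^2/2$ be the largest eigenvalue of $\partial_y^2+V$ on $[0,1]$ with Dirichlet boundary conditions. It is also the largest Dirichlet eigenvalue of the Laplacian plus the radial potential $V$ in the unit ball of $\mathbb R^3$. The heat semigroup at time $1$ maps $L^2$ to $L^\infty$, so the Feynman--Kac formula gives
\[
\sup_{0\le y\le1}\EE_y\Bigl[e^{\int_0^KV(X(t))\,dt};\ \max_{[0,K]}X\le1\Bigr]\le Ce^{\Lambda K}\qquad(K\ge1).
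\]
Fix $\eta>0$, and then an integer $K$ with $2Ce^{\Lambda K}\le e^{(\Lambda+\eta)K}$. We claim that, for large $n$ and every normal word $w$ with $M(w)<n$ and $\ell(w)<L$,
\begin{equation}\label{eq:segment}
\EE\Bigl[\exp\Bigl(\frac1{n^2}\sum_{t=|w|+1}^{|w|+Kn^2}V(I_t/n)\Bigr);\ T_n\ge|w|+Kn^2\ \Big|\ W_{|w|}=w\Bigr]\le e^{(\Lambda+\eta)K}.
\end{equation}
Otherwise we could extract a sequence of counterexamples along which the rescaled last index converges, and this would contradict Theorem~\ref{th:bessel}. For arbitrary $w$, the same bound holds trivially with an extra factor $e^{2\pi^2K}$.

\emph{Step 3: an exponential moment.} Put $\Sigma=n^{-2}\sum_{t\le k}V(I_t/n)$ and $N_0=\eta k/(2\pi^2Kn^2)$. Let $\mathcal G$ be the event that there are at most $N_0$ wild times. By Step~1, $\mu_{n,k}(\mathcal G)\to1$. In this step, constants may depend on $V$, $\eta$ and $K$.

Put $m=\lfloor n/2\rfloor$, and cut the letters that follow $T_m$ into consecutive segments of length $Kn^2$. For $t>T_m$, the set $S^+(W_t)$ depends only on these letters. So, by (P2), we may study the segments under $\PP(\cdot\mid T_m=0)$.

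Let $\Sigma_N$ be the contribution to $\Sigma$ of the first $N$ segments. Let $\mathcal G_N$ be the event that these segments contain no index at least $n$, and that at most $N_0$ of the segments $2,\dots,N$ start just after a wild time. Give a weight $e^{-2\pi^2K}$ to the first segment and to each segment that starts just after a wild time. Applying~\eqref{eq:segment} successively, we get
\[
\EE\bigl[e^{\Sigma_N};\mathcal G_N\bigr]\le e^{2\pi^2K(N_0+1)}e^{(\Lambda+\eta)KN}\le Ce^{(\Lambda+\eta)KN+\eta k/n^2}.
\]

Now condition on the letters between $T_m$ and $T_n$, and suppose that they fill exactly $N$ complete segments. The incomplete segment changes $e^\Sigma$ by a bounded factor. The event $T_n=k$ prescribes the value $l$ of $T_m$, and $|l-(k-KNn^2)|\le Kn^2$. By (P2) and (P3), the first $T_m$ letters contribute a factor at most
\[
p_m(l)\,e^{\pi^2l/2n^2}\le Cn^{-2}e^{-3\pi^2l/n^2}\le Cn^{-2}e^{(\Lambda+\eta)(k/n^2-KN)}.
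\]
Summing over $N\le k/(Kn^2)$ yields
\[
\EE\bigl[e^\Sigma;\ \mathcal G,\ T_n=k\bigr]\le Cn^{-2}\,\frac k{n^2}\,e^{(\Lambda+2\eta)k/n^2}.
\]
On the other hand, $p_n(k)\ge cn^{-2}e^{-(\pi^2+o(1))k/n^2}$ by (P3). For large $n$, we conclude that
\begin{equation}\label{eq:expmoment}
\EE\bigl[e^\Sigma;\ \mathcal G\ \big|\ T_n=k\bigr]\le\exp\Bigl(\bigl(\Lambda(V)+\pi^2+3\eta\bigr)\frac k{n^2}\Bigr).
\end{equation}

\emph{Step 4: conclusion.} Let $f$ be continuous on $[0,1]$, and put $\bar f=\int_0^12\sin^2(\pi y)f(y)\,dy$. The top eigenvalue $\Lambda(0)=-\pi^2$ is simple, with normalised eigenfunction $\sqrt2\sin\pi y$. Hence $\Lambda(\beta f)+\pi^2=\beta\bar f+O(\beta^2)$.

Given $\varepsilon>0$, take $V=\beta f$ with $\beta>0$ small, and $\eta=\beta\varepsilon/12$. By~\eqref{eq:expmoment} and Markov's inequality,
\[
\mu_{n,k}\Bigl(\mathcal G\cap\Bigl\{\int f\,d\prof(\lex(x))\ge\bar f+\varepsilon\Bigr\}\Bigr)\le e^{-\beta\varepsilon k/2n^2}\longrightarrow0\,.
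\]
The same holds for $-f$, and the theorem follows.
\end{proof}

\subsection{The shape of a Garside factor}

Fix $n\ge3$. We recall from~\cite[\S\S3.2 and 4.4]{AGJM} that, under the uniform measure on infinite braids with $n$ strands, the Garside factors form a Markov chain. After finitely many factors $\Delta$, it moves irreducibly among the other non-trivial simple braids. It begins with a normal sequence $(x_1,\dots,x_m)$ of non-trivial simple braids with probability $q_n^{|x_1\cdots x_{m-1}|}h(x_m)$, for a positive function $h$. Let $\pi_n$ be its stationary law.

\begin{corollary}\label{cor:garside}
Choose arbitrarily a word $w_s$ for each simple braid $s$. Then, as $n\to\infty$,
\[
\mathsf m_n=\frac{\sum_s\pi_n(s)\,|s|\,\prof(w_s)}{\sum_s\pi_n(s)\,|s|}\longrightarrow2\sin^2(\pi y)\,dy\,.
\]
\end{corollary}

\begin{proof}
For fixed $n$, the Garside normal forms of the braids of length $k$ define disjoint cylinders for the chain. Each has probability at least $c(n)/\lambda_n(k)$. So events of small probability for the chain have small probability under $\mu_{n,k}$. By the ergodic theorem, the profile of the word obtained by concatenating the $w_s$ along the Garside normal form tends to $\mathsf m_n$ in $\mu_{n,k}$-probability as $k\to\infty$. Now choose $k=k(n)$ large enough and apply Theorem~\ref{th:shape}.
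\end{proof}

\section{Dual braid monoids}\label{sec:dual}

The dual braid monoid $\dbr n$ has a generator $\sigma_{a,b}$ for each chord $1\le a<b\le n$ of an $n$-gon. Disjoint chords commute, and $\sigma_{a,b}\sigma_{b,c}=\sigma_{b,c}\sigma_{a,c}=\sigma_{a,c}\sigma_{a,b}$ for $a<b<c$. Its growth series is the inverse of the polynomial~\cite[\S3.2]{AGJM}
\[
H_n^*(q)=\sum_{m=0}^{n-1}\frac{(n-1+m)!}{(n-1-m)!}\,\frac{(-q)^m}{m!\,(m+1)!}\,.
\]
The profile of a word is now the empirical measure of the points $(a/n,b/n)$ in the triangle $\mathcal C=\{0\le u\le v\le1\}$. Let $j_1$ be the first positive zero of the Bessel function $J_1$, and define
\[
\mathsf m^*(du\,dv)=\frac{J_1(j_1y)\,J_1\bigl(j_1(1-y)\bigr)}{J_2(j_1)\,y(1-y)}\,du\,dv\,,\qquad y=v-u\,.
\]
This case is easier than the previous one, because the relations that are not commutations do not affect the growth rate to first order.

\begin{theorem}\label{th:dual}
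The measure $\mathsf m^*$ is a probability measure on $\mathcal C$. For every continuous function $f$ on $\mathcal C$ and every $\varepsilon>0$, there are $c,C>0$ such that the following holds for all large $n$ and all $k\ge1$. With probability at least $1-Ce^{-ck}$, every word $w$ representing a uniform element of length $k$ in $\dbr n$ satisfies
\[
\Bigl|\int f\,d\prof(w)-\int f\,d\mathsf m^*\Bigr|<\varepsilon\,.
\]
\end{theorem}

\begin{proof}
Put
\[
\varphi(\zeta)=\sum_{m\ge0}\frac{(-\zeta)^m}{m!\,(m+1)!}=\frac{J_1(2\sqrt\zeta)}{\sqrt\zeta}\,.
\]
The zeros of $\varphi$ are positive and simple, and the smallest is $\zeta_1=j_1^2/4$. Since $H_n^*(\zeta/n^2)\to\varphi(\zeta)$ locally uniformly, the smallest root $q_n^*$ of $H_n^*$ satisfies $n^2q_n^*\to\zeta_1$. The number of elements of length $k$ is submultiplicative in $k$, so it is at least $(q_n^*)^{-k}$.

Now consider the monoid defined by the commutation relations alone. The profile of a word depends only on its class in this monoid. Give the letter $\sigma_{a,b}$ the weight $qe^{\beta f(a/n,b/n)}$. By the theorem of Cartier and Foata~\cite{CF}, the total weight of all classes is the power series $1/E_n(q,\beta)$. Here $E_n$ is the alternating sum of the weights of the sets of pairwise disjoint chords.

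There are at most $n^{2m}/m!$ such sets of size $m$. So $E_n(\zeta/n^2,\beta)$ converges locally uniformly to the entire function
\[
E(\zeta,\beta)=\sum_{m\ge0}\frac{(-\zeta)^m}{m!}\int_{\mathcal C^m}\mathbf 1(\text{the $m$ chords are disjoint})\ e^{\beta\sum_lf(u_l,v_l)}\prod_ldu_l\,dv_l\,.
\]
The non-crossing pairings of $2m$ points are counted by the Catalan number, and ordered $2m$-tuples in $[0,1]$ have volume $1/(2m)!$. Hence $E(\zeta,0)=\varphi(\zeta)$.

A marked chord cuts the circle into two arcs of lengths $y$ and $1-y$, and the other chords lie within one arc or the other. Therefore
\[
\partial_\beta E(\zeta,0)=-\zeta\int_{\mathcal C}f(u,v)\,\varphi(\zeta y^2)\,\varphi\bigl(\zeta(1-y)^2\bigr)\,du\,dv\,.
\]
For $f=1$, the left side is $\zeta\varphi'(\zeta)$, and $\varphi'(\zeta_1)=-J_2(j_1)/\zeta_1$. This shows that $\mathsf m^*$ has mass one. For general $f$, put $\bar f=\int f\,d\mathsf m^*$. The same formula shows that the zero of $E(\cdot,\beta)$ of smallest modulus is $\zeta_1e^{-\beta\bar f+O(\beta^2)}$.

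Fix $\beta>0$ so small that $E(\cdot,\beta)$ has no zero in the closed disc of radius $\zeta'=\zeta_1e^{-\beta(\bar f+\varepsilon/2)}$. For large $n$, the series $1/E_n$ then converges at $q=\zeta'/n^2$, and its sum is bounded. So the number of classes of length $k$ with $\int f\,d\prof\ge\bar f+\varepsilon$ is at most
\[
C\,(n^2/\zeta')^k\,e^{-\beta(\bar f+\varepsilon)k}=C\,(n^2/\zeta_1)^k\,e^{-\beta\varepsilon k/2}.
\]
Every dual braid having a word with this property is the image of such a class. Dividing by $(q_n^*)^{-k}$ bounds the probability of this event by $Ce^{-\beta\varepsilon k/4}$ for large $n$. The same argument applies to $-f$.
\end{proof}

\section{Extensions}\label{sec:ext}

Our results for $\br n$ assume that $k$ is at least of order $n^2$. For $1\ll k\ll n^2$ we expect a flat profile, but we have not proved it.

Theorem~\ref{th:rigid} controls only the mean of $|\Pos(\mathbf c)|$. It is natural to ask whether this quantity has an exponential tail, uniformly in $n$. The most mobile crossing of a uniform braid could then move only by $O(\log k)$.

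Finally, one may ask for the limit shape of the shortest words of a uniform element of length $k$ in the braid \emph{group}. Our proofs rest on the M\"obius polynomials, for which we know no substitute in that setting.

\end{document}
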